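\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{The Exact Law of the Iterated Logarithm\\ for the Oscillation of a Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The accumulated fractional differences of a measurable function are compared with their vertical square function. An upper Law of the Iterated Logarithm holds with no regularity assumption. Under Kolmogorov's condition, and so for every H\"older function, it becomes an equality with an explicit constant. This identifies the best constants in a theorem of Llorente and Nicolau.
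\end{abstract}

\section{Introduction}

Fix $0<\alpha<1$ and let $\Lambda_\alpha(\R)$ consist of the functions $f\colon\R\to\R$ for which $\|f\|_\alpha=\sup_{x\ne y}|f(x)-f(y)|/|x-y|^\alpha$ is finite. Write $D(x,h)=f(x+h)-f(x-h)$ and
$$
\Theta_\eps(x)=\Theta_\eps(f)(x)=\int_\eps^1\frac{D(x,h)}{h^\alpha}\,\frac{dh}{h},\qquad 0<\eps\le1 .
$$
J.~G.~Llorente and A.~Nicolau proved in \cite{LN} that if $f\in\Lambda_\alpha(\R)$, then $\int_I\Theta_\eps^2\le c(\alpha)\|f\|_\alpha^2\log(1/\eps)$ for unit intervals $I$ and $\eps<1/2$, and
\begin{equation}\label{old}
\limsup_{\eps\to0}\frac{|\Theta_\eps(x)|}{\sqrt{\log(1/\eps)\log\log\log(1/\eps)}}\le c(\alpha)\|f\|_\alpha\quad\text{a.e.}
\end{equation}
This is an upper bound, with an unspecified constant and a global hypothesis. Our purpose is to find the true growth of $\Theta_\eps(x)$. It is determined by the vertical square function
$$
V_\eps(x)=V_\eps(f)(x)=\int_\eps^1\frac{D(x,h)^2}{h^{2\alpha}}\,\frac{dh}{h},\qquad 0\le\eps\le1,
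$$
and by the constant $\kappa=s_\alpha/\sqrt{d_\alpha}$, where
$$
s_\alpha=\int_0^\infty\frac{\sin t}{t^{1+\alpha}}\,dt,\qquad d_\alpha=\int_0^\infty\frac{\sin^2t}{t^{1+2\alpha}}\,dt .
$$
The classical values of these integrals give
$$
\kappa^2=2\sqrt\pi\;\frac{\Gamma(\alpha+\frac12)}{\Gamma(\alpha+1)}\,\tan\frac{\pi\alpha}{2}.
$$
For instance $\kappa=2$ when $\alpha=1/2$. Here is our main result.

\begin{theorem}\label{T1}
Let $0<\alpha<1$ and let $f\colon\R\to\R$ be measurable. The following statements hold at almost every point $x$ such that $V_\eps(x)<\infty$ for all $\eps>0$.
\begin{enumerate}
\item[(a)] If $V_0(x)<\infty$, then $\Theta_\eps(x)$ has a finite limit as $\eps\to0$.
\item[(b)] If $V_0(x)=\infty$, then
$$
\limsup_{\eps\to0}\frac{|\Theta_\eps(x)|}{\sqrt{2V_\eps(x)\log\log V_\eps(x)}}\le C(\alpha).
$$
\item[(c)] If $V_0(x)=\infty$ and
\begin{equation}\label{K}
V_\eps(x)-V_{2\eps}(x)=o\Big(\frac{V_\eps(x)}{\log\log V_\eps(x)}\Big)\quad\text{as }\eps\to0,
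\end{equation}
then, for both choices of sign,
$$
\limsup_{\eps\to0}\frac{\pm\,\Theta_\eps(x)}{\sqrt{2V_\eps(x)\log\log V_\eps(x)}}=\kappa .
$$
\end{enumerate}
\end{theorem}

Condition \eqref{K} is the counterpart of Kolmogorov's condition for independent variables, and it concerns only the point $x$. When $V_0(x)=\infty$, it holds as soon as $D(x,h)=O(h^\alpha)$. It cannot be relaxed: for every $\alpha$ there is a continuous function which satisfies \eqref{K} with $O$ in place of $o$, and for which the upper limit exceeds $\kappa$ almost everywhere. In particular one cannot take $C(\alpha)=\kappa$ in (b).

If $f\in\Lambda_\alpha(\R)$, then $V_\eps\le4^\alpha\|f\|^2_\alpha\log(1/\eps)$. So Theorem~\ref{T1} gives \eqref{old} with $c(\alpha)=2^{\alpha+1/2}\kappa$. It also leads to the best constant. Put
$$
m_n=\sup_{\|f\|_\alpha\le1}\int_0^1V_{2^{-n}}(f)(x)\,dx,\qquad \mu=\mu(\alpha)=\inf_{n\ge1}\frac{m_n}{n\log2}.
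$$

\begin{theorem}\label{T2}
Let $0<\alpha<1$ and $\|f\|_\alpha\le1$.
\begin{enumerate}
\item[(a)] For every unit interval $I$, as $\eps\to0$,
$$
\int_I\Theta_\eps^2\,dx=\kappa^2\int_IV_\eps\,dx+o(\log(1/\eps))\le(\kappa^2\mu+o(1))\log(1/\eps).
$$
\item[(b)] The upper limit in \eqref{old} is at most $\kappa\sqrt{2\mu}$ almost everywhere.
\item[(c)] There is one such $f$ for which equality holds in (a), and almost everywhere in (b).
\item[(d)] One has $c_0\le\mu(\alpha)\le4^\alpha$ with an absolute constant $c_0>0$, and $\mu(\alpha)\to4$ as $\alpha\to1$.
\end{enumerate}
\end{theorem}

Thus the best constant in \eqref{old} is comparable to $\sqrt{\alpha/(1-\alpha)}$ in the whole range, and it is asymptotic to $4/\sqrt{1-\alpha}$ as $\alpha\to1$. We have no closed formula for $\mu(\alpha)$, nor for the best constant in Theorem~\ref{T1}(b).

Part (b) of Theorem~\ref{T1} rests on a subgaussian estimate for the vertical square function: if $f\in L^2(\R)$, $\sigma\ge\|f\|_2$ and $t>0$, then
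\begin{equation}\label{sub}
|\{x\in[0,1]:\ V_\eps(x)\le\sigma^2\text{ and }|\Theta_\eps(x)|>t\sigma\text{ for some }\eps\}|\le Ce^{-ct^2}.
\end{equation}
The difficulty is that $V_\eps(x)$ sees neither the part of $f$ which is even about $x$, nor the values of $f$ in $(x-\eps,x+\eps)$. We recover the missing information by composing reflections about two and three nearby points. For part (c) we approximate $\Theta_\eps$ by a single martingale, driven by a random walk with shrinking steps, and show that its conditional variance is asymptotic to $\kappa^2V_\eps$.

The closest earlier results are the following. In \cite{LN} a lower bound is obtained for one lacunary series, from a theorem of M.~Weiss \cite{W}. Castro, Llorente and Nicolau \cite{CLN} extended \eqref{old} to generalized differences, by approximating the oscillation with a dyadic martingale with bounded increments. Mozolyako and Nicolau \cite{MN} used this approximation to estimate the dimension of exceptional sets. These papers assume global regularity and measure growth by $\log(1/\eps)$. Laws of the Iterated Logarithm with a \emph{conical} square function are known for harmonic functions (\cite{BKM}, \cite{BM}) and, as an upper bound, for means of ordinary divided differences (\cite{N}). The question of vertical versions in those settings is raised in \cite{BM} and \cite{N}. For the vertical Poisson square function the subgaussian estimate is false, as Li and Wu \cite{LW} have shown. Part (a) of Theorem~\ref{T1}, and the idea of removing the symmetry from a difference by using nearby centres, are in the spirit of Stein and Zygmund (\cite{SZ1}, \cite{SZ2}). The relation between the two constants in Theorem~\ref{T2} parallels a theorem of Ivrii and Kayumov \cite{IK} on the Bloch unit ball.

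Section~\ref{S2} contains a dyadic estimate. In Section~\ref{S3} we deduce from it \eqref{sub} and parts (a) and (b) of Theorem~\ref{T1}. Section~\ref{S4} compares $V_\eps$ with averaged square functions, and Section~\ref{S5} proves part (c). Theorem~\ref{T2} and the example concerning \eqref{K} are in Section~\ref{S6}.

Positive constants $C,c$ may depend on $\alpha$ and on the auxiliary kernels in use. For the kernels $\varphi,\Psi,\eta,\rho$, a subscript denotes dilation: $\varphi_k(x)=2^k\varphi(2^kx)$. The Fourier transform is $\widehat\varphi(\xi)=\int\varphi(x)e^{-ix\xi}dx$.

\section{Dyadic Model}\label{S2}

Let $G_1,G_2,\dots$ be real functions in $C^2(\R)$. Put $g_k=2^{-k}G_k'$ and $U_n=\sum_{k=1}^ng_k$. For an interval $I$ of length $2^{-k}$, let
$$
b(I)=\sup_I\big(|G_k|+2^{-k}|G_k'|+4^{-k}|G_k''|\big).
$$
The next result is a variant of the estimate of Chang, Wilson and Wolff \cite{CWW}, from which we borrow the decomposition along shifted grids. The difference is that $b(I)$ has to be controlled only on a quarter of $I$.

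\begin{proposition}\label{dy}
Let $w_k$ be measurable functions with $|g_k|\le w_k$, and let $W_n=\sum_{k=1}^nw_k^2$. Assume that for every interval $I$ of length $2^{-k}$ one has $w_k\ge b(I)$ on one of the four quarters of $I$.
\begin{enumerate}
\item[(a)] There are absolute constants $C,c>0$ such that for all $\sigma,t>0$,
$$
|\{x\in[0,1]:\ W_n(x)\le\sigma^2\text{ and }|U_n(x)|>t\sigma\text{ for some }n\}|\le Ce^{-ct^2}.
$$
\item[(b)] Almost everywhere in $[0,1]$, the sequence $U_n$ converges if $W_\infty<\infty$, and $U_n=O(\sqrt{W_n\log\log W_n})$ if $W_\infty=\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
We show that for $t\ge1$, outside a subset of $[0,1]$ of measure $Ce^{-t}$,
\begin{equation}\label{lin}
|U_n|\le C(t+W_n)\quad\text{for all }n.
\end{equation}
Part (a) follows on multiplying $G_k$ and $w_k$ by $\sqrt t/\sigma$.

Consider the dyadic grid and its translate by $1/3$. Their endpoints of generation $k$ are at distance at least $2^{-k}/3$ from each other. Hence there is a smooth partition of unity $\{\chi_I\}$, indexed by the intervals of length $2^{-k}$ of both grids, with $\chi_I$ supported in the interior of $I$ and $|\chi_I^{(i)}|\le C2^{ki}$ for $i\le2$. Put $\beta_I=\min(b(I),1)$. Let $a_I=2^{-k}(\chi_IG_k)'$ if $b(I)\le1$, and $a_I=0$ otherwise. Then $a_I$ is supported in $I$, has integral zero, and $|a_I|+|I||a_I'|\le C\beta_I$. If $I,J$ are the two intervals of generation $k$ containing $x$, then
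$$
|g_k(x)-a_I(x)-a_J(x)|\le w_k(x)^2+C(\beta_I^2+\beta_J^2).
$$
Indeed, the left side is at most $w_k(x)+C$, and it vanishes unless $\beta_I$ or $\beta_J$ equals $1$.

We may therefore work in one grid, on one of its unit intervals. Let $\F_k$ be the dyadic filtration there, let $I_k$ be the interval of generation $k$ containing $x$, and put
$$
\beta_k=\beta_{I_k},\qquad N_n=\sum_{k=1}^n\beta_k^2,\qquad H_n=\sum_{k=1}^na_{I_k}.
$$
It suffices to show that, outside a set of measure $4e^{-t}$, one has $|H_n|\le C(t+N_n)$ and $N_n\le8(2t+W_n)$ for all $n$.

The oscillation of $H_n$ on $I_n$ is at most $r_n=C\sum_{k=1}^n2^{k-n}\beta_k$. This quantity is $\F_n$-measurable, $r_n\le C$, and $\sum_{j\le n}r_j^2\le CN_n$. Since the $a_I$ have integral zero, $M_n=\EE(H_n|\F_n)$ is a martingale with $M_1=0$ and $M_{n+1}=\EE(H_n|\F_{n+1})$. So $|M_{n+1}-M_n|\le r_n$ and $|H_n-M_n|\le r_n$. By Hoeffding's lemma, $\exp(\pm M_n-\frac12\sum_{j<n}r_j^2)$ are supermartingales, and the maximal inequality gives the first estimate.

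Let $Y_k=\beta_k^2$ on a quarter of $I_k$ given by the hypothesis, and $Y_k=0$ on the rest of $I_k$. Then $Y_k\le w_k^2$, $Y_k$ is $\F_{k+2}$-measurable, and
$$
\EE(e^{-Y_k}|\F_k)=1-\tfrac14(1-e^{-\beta_k^2})\le e^{-\beta_k^2/8}.
$$
Hence $\exp\sum(\beta_k^2/8-Y_k)$ is a supermartingale when the sum runs over even $k$, and also when it runs over odd $k$. The maximal inequality gives the second estimate, and \eqref{lin} follows.

The growth bound in (b) follows from (a) and the Borel--Cantelli lemma, with $\sigma^2=2^i$ and $t=C\sqrt{\log i}$. For the convergence, consider the set where $W_\infty<\infty$ and $\limsup_{m,n\to\infty}|U_n-U_m|>2\delta$. Apply (a) with $G_k$ and $w_k$ replaced by $0$ for $k\le m$, and let $m\to\infty$. By Fatou's lemma the set has measure at most $Ce^{-c\delta^2/\sigma^2}$ for every $\sigma>0$, so it is null.
\end{proof}

\section{Reflections}\label{S3}

We first reduce Theorem~\ref{T1} to $f\in L^2(\R)$ and $x\in[0,1]$. Let $x$ be a density point of the set where $V_\eps<\infty$ for all $\eps>0$. Choose $r$ small and then $K$ large, so that
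$$
F=\{y\in[x+2r,x+4r]:V_r(y)\le K\}
$$
has measure at least $3r/2$, while $\{|f|>K\}\cap[x,x+9r]$ has measure at most $r$. If $|a-x|<r$, the points $y\in F$ with $|f(2y-a)|\le K$ have measure at least $r$. Hence
$$
rf(a)^2\le2rK^2+2\int_FD(y,y-a)^2\,dy .
$$
Integrating in $a$, we see that $f$ is square integrable on an open interval $J$ containing $x$. At the relevant points of $J$, replacing $f$ by $f\one_J$ changes $\Theta_\eps$ and $V_\eps$ only by constants when $\eps$ is small. Countably many such intervals suffice, and the reduction follows by translation.

From now on $f\in L^2(\R)$. We shall often use that $\int_0^\infty D(x,h)^2dh\le2\|f\|_2^2$, and that
\begin{equation}\label{CS}
|\Theta_\eps-\Theta_\delta|^2\le(V_\eps-V_\delta)\log(\delta/\eps),\qquad \eps\le\delta\le1.
\end{equation}
Put $\gamma=(1-\alpha)/2$ and $p=1+2\alpha+\gamma=2+\alpha-\gamma$, and define
$$
w_k(x)^2=2^{2k\alpha}\int_0^\infty D(x,2^{-k}t)^2\,(1+t)^{-p}\,dt .
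$$
Since $p>1+2\alpha$, summing geometric series gives
\begin{equation}\label{sumw}
\sum_{k\le n}w_k(x)^2\le C\int_0^\infty\frac{D(x,h)^2}{\max(h,2^{-n})^{1+2\alpha}}\,dh .
\end{equation}

For a Schwartz function $\varphi$ let $T\varphi(x)=\int_0^\infty(\varphi(x+h)-\varphi(x-h))h^{-1-\alpha}dh$. The Fourier multiplier of $T$ is $2is_\alpha|\xi|^\alpha\operatorname{sign}\xi$. Suppose that $\varphi$ is real and even with integral one. Then $\Psi=T\varphi$ is smooth and odd. Splitting the kernel of $T$ into a compactly supported part and a smooth part, one gets
$$
|\Psi^{(i)}(t)|\le C_i(1+|t|)^{-1-\alpha-i},\qquad \Psi(t)=-t^{-1-\alpha}+O(t^{-2-\alpha})\quad(t\to+\infty).
$$
Define
$$
u_k(x)=f*T\varphi_k(x)=2^{k\alpha}f*\Psi_k(x)=-2^{k\alpha}\int_0^\infty D(x,2^{-k}t)\Psi(t)\,dt .
$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{approx}
\Big|u_n(x)-\Theta_{2^{-n}}(x)-\int_1^\infty\frac{D(x,h)}{h^{1+\alpha}}\,dh\Big|\le Cw_n(x),\qquad n\ge0,
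\end{equation}
and the last integral is bounded by $C\|f\|_2$.

In this section we take $\widehat\varphi=1$ on $[-1/2,1/2]$ and $\widehat\varphi=0$ outside $[-1,1]$. Then $T(\varphi-\varphi_{-1})=\eta'$, where $\eta$ is an even Schwartz function with spectrum in $\{1/4\le|\xi|\le1\}$. Put $G_k=2^{k\alpha}f*\eta_k$. In the notation of Section~\ref{S2}, $g_k=u_k-u_{k-1}$ and $U_n=u_n-u_0$.

\begin{lemma}\label{two}
The functions $G_k$ and $Cw_k$ satisfy the hypotheses of Proposition~\ref{dy}.
\end{lemma}

\begin{proof}
Since $\eta'$ is odd, $|g_k|\le Cw_k$. For the other hypothesis we rescale to $k=0$ and $I=[0,1]$. Let $x_1$ lie in the first quarter of $I$ and $x_2$ in the last, so that $\tau=2(x_2-x_1)\in[1,2]$. Reflecting about $x_1$ and then about $x_2$ gives
$$
f(a+\tau)-f(a)=D(x_1,x_1-a)+D(x_2,a+\tau-x_2).
$$
Hence
$$
\int_\R|f(a+\tau)-f(a)|^2(1+|a|)^{-p}\,da\le C\big(w_0(x_1)^2+w_0(x_2)^2\big).
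$$
Now $G_0$ is the convolution of $f(\cdot+\tau)-f$ with the function whose Fourier transform is $\widehat\eta(\xi)/(e^{i\tau\xi}-1)$. This is a Schwartz function, uniformly in $\tau$, because $1/4\le|\tau\xi|\le2$ on the support of $\widehat\eta$. Therefore $b(I)\le C(w_0(x_1)+w_0(x_2))$. Taking the infimum in $x_1$ and in $x_2$, we find that $2Cw_0\ge b(I)$ on one of the two quarters.
\end{proof}

The right side of \eqref{sumw} involves arbitrarily small values of $h$, which $V_\eps$ does not. Three centres of reflection take care of them.

\begin{lemma}\label{three}
Let $\|f\|_2\le1$ and $R\ge1$. Let $F_R$ be the set of $x\in[0,1]$ for which there is $\eps\in(0,1]$ with
$$
V_\eps(x)\le1\quad\text{and}\quad\int_0^\eps D(x,h)^2\,dh>(R\eps)^{1+2\alpha}.
$$
Then $|F_R|\le C/R$.
\end{lemma}

\begin{proof}
For such a pair $(x,\eps)$ we have $\eps\le2/R$ and
\begin{equation}\label{outer}
\int_\eps^dD(x,h)^2\,dh\le3d^{1+2\alpha},\qquad d\ge\eps .
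\end{equation}
By Vitali's covering lemma it is enough to show that $\sum\eps_i\le C/R$ for every finite family of such pairs for which the intervals $(x_i-\eps_i,x_i+\eps_i)$ are disjoint. Number the centres in increasing order. Let $x=x_i$ be neither the first nor the last, and write $x_{i-1}=x-a$ and $x_{i+1}=x+b$. Expanding the right side, one checks that
\begin{align*}
D(x,h)={}&D(x-a,a+h)-D(x+b,2a+b+h)+D(x,2a+2b+h)\\
&-D(x-a,a+2b+h)+D(x+b,b+h).
\end{align*}
Let $0<h<\eps_i$. By disjointness, in each of the five terms the second argument is at least the radius attached to the first argument. It is also at most $3(a+b)$. So \eqref{outer} gives
$$
(R\eps_i)^{1+2\alpha}<\int_0^{\eps_i}D(x_i,h)^2\,dh\le C(x_{i+1}-x_{i-1})^{1+2\alpha}.
$$
Thus $\eps_i\le C(x_{i+1}-x_{i-1})/R$. We add these inequalities and use $\eps_i\le2/R$ for the two extreme centres.
\end{proof}

\begin{proof}[Proof of \eqref{sub} and of Theorem~\ref{T1}(a), (b)]
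We may assume $\sigma=1$ and $t\ge1$. Put $R=e^{t^2}$, and let $x\in[0,1]\setminus F_R$ and $\eps$ satisfy $V_\eps(x)\le1$. If $R\eps>1$, then $|\Theta_\eps(x)|\le t$ by \eqref{CS}. Otherwise choose $n\ge0$ with $R\eps\le2^{-n}<2R\eps$. Since $x\notin F_R$, the integral in \eqref{sumw} is at most $4$, so $\sum_{k\le n}w_k(x)^2\le C$. By \eqref{CS}, \eqref{approx} and the bound $|u_0|\le C$,
$$
|\Theta_\eps(x)|\le\sqrt{\log2R}+C+|U_n(x)| .
$$
By Lemma~\ref{two} and Proposition~\ref{dy}(a), the right side is at most $Ct$ unless $x$ lies in a fixed set of measure $Ce^{-ct^2}$. As $|F_R|\le Ce^{-t^2}$, this proves \eqref{sub}.

Part (b) follows from \eqref{sub} and the Borel--Cantelli lemma, with $\sigma^2=2^i$ and $t=C\sqrt{\log i}$. If $V_0(x)<\infty$, then $\sum w_k(x)^2<\infty$ by \eqref{sumw}. By Proposition~\ref{dy}(b), $u_n(x)$ converges at almost every such point. Since $w_n(x)\to0$, part (a) follows from \eqref{approx} and \eqref{CS}.
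\end{proof}

\section{Averaging}\label{S4}

We now show that averaging $D(y,h)^2$ over centres $y$ near $x$ does not change the asymptotic size of the square function. For a kernel $L(s,h)$ and $k\in\mathbb Z$ put
$$
Q_k^L(x)=2^{2k\alpha}\int_0^\infty\!\!\int_\R L(s,h)\,D(x+2^{-k}s,2^{-k}h)^2\,ds\,dh,\qquad \overline L(h)=\int_\R L(s,h)\,ds .
$$
A change of variables gives
\begin{equation}\label{scale}
Q_k^L=Q_{k-j}^{L'},\quad\text{where } L'(s,h)=2^{j(2+2\alpha)}L(2^js,2^jh).
\end{equation}
Let $P_q(s,h)=(1+|s+h|)^{-q}(1+|s-h|)^{-q}$ and $\Omega_k=Q_k^{P_p}$. In the variables $s\pm h$ this is a variance:
$$
\Omega_k(x)=c\,2^{2k\alpha}\min_{z\in\R}\int_\R|f(x+2^{-k}a)-z|^2(1+|a|)^{-p}\,da .
$$
It follows that $w_k^2\le C\Omega_k$, that $\Omega_k\le C2^{k(1+2\alpha)}\|f\|_2^2$, and that
\begin{equation}\label{har}
\Omega_j(y)\le C_m\,\Omega_k(x)\quad\text{if }|j-k|\le m\text{ and }|x-y|\le m2^{-k}.
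\end{equation}
Fix a smooth even function $\rho$ of integral one, positive in $(-3,3)$ and zero elsewhere. Put
$$
v_k(x)=\int_{2^{-k}}^{2^{1-k}}\frac{D(x,h)^2}{h^{1+2\alpha}}\,dh,\qquad \bar v_k=v_k*\rho_k,\qquad A_n=e^e+\sum_{k=-\infty}^n\Omega_k .
$$
Then $V_{2^{-n}}=\sum_{k=1}^nv_k$ and $v_k+\bar v_k\le C\Omega_k$. There is a converse estimate.

\begin{lemma}\label{poin}
One has $\Omega_n\le C\sum_{k\le n}2^{-\gamma(n-k)}\bar v_k$. Consequently $\sum_{k\le n}\bar v_k$ and $\sum_{k\le n}\Omega_k$ are comparable.
\end{lemma}

\begin{proof}
We may take $n=0$ and $x=0$. For $j\ge0$ let $z_j$ and $o_j^2$ be the mean and the variance of $f$ on $[-2^{j-2},2^{j-2}]$. If $|a|\le1/4$ and $5/2\le b\le7/2$, then $(b\pm a)/2\in[1,2]$. Hence
$$
o_0^2\le2\int_{5/2}^{7/2}\!\int_{-1/4}^{1/4}|f(b)-f(a)|^2\,da\,db\le C\bar v_0(0),
$$
and by scaling $o_j^2\le C2^{2j\alpha}\bar v_{-j}(0)$. Since $|z_j-z_{j-1}|\le2o_j$, the choice $z=z_0$ and Young's inequality give
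$$
\Omega_0(0)\le C\sum_{i\ge0}2^{i(1-p)}\Big(\sum_{j=0}^io_j\Big)^2\le C\sum_{j\ge0}2^{j(1-p)}o_j^2\le C\sum_{j\ge0}2^{-\gamma j}\bar v_{-j}(0),
$$
as required.
\end{proof}

The function $\Phi(t)=t/\log\log t$ is increasing for $t\ge e^e$. Define
$$
E=\{x\in[0,1]:\ A_n(x)\to\infty\text{ and }\Omega_n(x)=o(\Phi(A_n(x)))\}.
$$
On $E$ we have
\begin{equation}\label{sq}
\sum_{k=1}^n\Omega_k^2=o\big(A_n^2/\log\log A_n\big).
\end{equation}

\begin{lemma}\label{inE}
Almost every $x\in[0,1]$ which satisfies the hypotheses of Theorem~\ref{T1}(c) belongs to $E$.
\end{lemma}

\begin{proof}
Since $V_{2^{-n}}\le CA_n$, at these points $A_n\to\infty$ and $v_n=o(\Phi(A_n))$. By Egorov's theorem it suffices to consider a density point $x\in F$ of a subset $F$ on which the last relation is uniform. If $|y-x|\le3\cdot2^{-k}$, then \eqref{har} gives $A_k(y)\le CA_k(x)$ and $v_k(y)\le C\Omega_k(x)$. Splitting the integral which defines $\bar v_k(x)$ between $F$ and its complement, we get
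$$
\bar v_k(x)\le\delta_k\big(\Phi(A_k(x))+\Omega_k(x)\big),
$$
where $(\delta_k)_{k\in\mathbb Z}$ is bounded and tends to $0$ as $k\to+\infty$. Put $r_k=\Omega_k(x)/\Phi(A_k(x))$, which is bounded for $k\le0$. By Lemma~\ref{poin},
$$
r_n\le C\sum_{k\le n}2^{-\gamma(n-k)}\delta_k(1+r_k)\le o(1)\Big(1+\sup_{k\le n}r_k\Big).
$$
This shows first that $(r_n)$ is bounded, and then that $r_n\to0$.
\end{proof}

We write $a_n\approx b_n$ if $a_n-b_n=o(A_n)$ almost everywhere on $E$. In the rest of this section, sums in $k$ run over $1\le k\le n$.

\begin{lemma}\label{shift}
Let $L$ have bounded support and be $C^1$ in $s$, with $L$ and $\partial_sL$ bounded. If $\overline L\equiv0$, then $\sum Q_k^L\approx0$.
\end{lemma}

\begin{proof}
The kernel $H(s,h)=-\int_{-\infty}^sL(t,h)\,dt$ also has bounded support. For $G_k=Q_k^H$ we have $2^{-k}G_k'=Q_k^L$ and $4^{-k}G_k''=-Q_k^{\partial_sL}$. By \eqref{har}, Proposition~\ref{dy} applies with $C_L\Omega_k$ in the role of $w_k$. Its part (b) and \eqref{sq} give the result.
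\end{proof}

One consequence is that small values of $h$ contribute little. If $\psi\ge0$ is $C^1$ with compact support and $m\ge0$, then almost everywhere on $E$,
\begin{equation}\label{small}
\limsup_{n\to\infty}\frac1{A_n}\sum Q_k^L\le C2^{-m(1+2\alpha)}\int\psi\qquad\text{for }L=\psi(s)\one_{\{h<2^{-m}\}},
\end{equation}
with $C$ independent of $\psi$ and $m$. Indeed, Lemma~\ref{shift} allows us to replace $\psi$ by $(\int\psi)\rho_m$. By \eqref{scale} the $k$-th term is then at most $C(\int\psi)2^{-m(1+2\alpha)}\Omega_{k+m}$, and $A_{n+m}\approx A_n$ by \eqref{har}.

\begin{lemma}\label{vert}
One has $V_{2^{-n}}\approx\sum\bar v_k$. In particular, almost everywhere on $E$, $V_{2^{-n}}$ is comparable to $A_n$ for large $n$.
\end{lemma}

\begin{proof}
For $m\ge0$, the function $v_k^m=v_k*\rho_{k+m}$ equals $Q_k^L$ with $L=\rho_m(s)h^{-1-2\alpha}\one_{[1,2)}(h)$. By Lemma~\ref{shift}, $\sum v_k^m\approx\sum\bar v_k$. For $m\ge1$ the triangle inequality in $L^2$ gives
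\begin{align*}
\Big|\sqrt{v_k^m(x)}-\sqrt{v_k(x)}\Big|^2
&\le\int\rho_{k+m}(s)\int_{2^{-k}}^{2^{1-k}}\frac{|D(x+s,h)-D(x,h)|^2}{h^{1+2\alpha}}\,dh\,ds\\
&\le C2^{k(1+2\alpha)}\int\rho_{k+m}(s)\int_{|y-x|\le2^{1-k}}|f(y+s)-f(y)|^2\,dy\,ds .
\end{align*}
Since $f(y+s)-f(y)=D(y+s/2,s/2)$, this is at most $C2^mQ_k^{L'}(x)$ with $L'=\rho(s/2)\one_{\{h<2^{1-m}\}}$. By \eqref{small}, almost everywhere on $E$,
$$
\limsup_{n\to\infty}A_n^{-1/2}\Big|\Big(\sum\bar v_k\Big)^{1/2}-\Big(\sum v_k\Big)^{1/2}\Big|\le C2^{-m\alpha}.
$$
Both sums are $O(A_n)$, so letting $m\to\infty$ proves the first statement. The second follows from Lemma~\ref{poin}.
\end{proof}

\begin{proposition}\label{aver}
Let $L$ be $C^1$ on $\R\times[0,\infty)$ with $|L|\le CP_{2+\alpha}$. Assume that
\begin{equation}\label{symbol}
\sum_{j\in\mathbb Z}(2^jh)^{1+2\alpha}\,\overline L(2^jh)=\lambda\quad\text{for all }h>0 .
\end{equation}
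Then $\sum Q_k^L\approx\lambda V_{2^{-n}}$.
\end{proposition}

\begin{proof}
Let $0\le\chi\le1$ be smooth with compact support and $\chi=1$ on $[-1,1]$. Put $L^m=L\cdot\chi(2^{-m}s)\one_{[2^{-m},2^m)}(h)$. Then
\begin{equation}\label{trunc}
|L-L^m|\le C2^{-m\gamma}P_p+C\,\frac{\chi(2^{-m}s)}{1+s^2}\,\one_{\{h<2^{-m}\}} .
\end{equation}
By \eqref{small}, almost everywhere on $E$, replacing $L$ by $L^m$ changes the sum by at most $(C2^{-m\gamma}+o(1))A_n$.

For $-m\le j<m$, Lemma~\ref{shift} allows us to replace the part of $L^m$ in the strip $2^j\le h<2^{j+1}$ by $\rho_{-j}(s)\overline{L^m}(h)\one_{[2^j,2^{j+1})}(h)$. We move this part to the strip $1\le h<2$ by \eqref{scale}. The resulting shift of the index $k$ costs $o(A_n)$. Adding in $j$, we obtain $\sum Q_k^{L^m}\approx\sum Q_k^{L'}$, where
$$
L'=\lambda_m(h)\rho(s)h^{-1-2\alpha}\one_{[1,2)}(h),\qquad \lambda_m(h)=\sum_{j\in\mathbb Z}(2^jh)^{1+2\alpha}\,\overline{L^m}(2^jh).
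$$
Since $\overline{P_p}(h)\le C(1+h)^{-p}$ and $p>1+2\alpha$, \eqref{trunc} gives $|\lambda_m-\lambda|\le C2^{-m\gamma}$. Hence $|Q_k^{L'}-\lambda\bar v_k|\le C2^{-m\gamma}\bar v_k$. Let $m\to\infty$ and apply Lemma~\ref{vert}.
\end{proof}

\section{The Exact Law}\label{S5}

We use the following theorem of Stout \cite{St}. Let $(M_n)$ be a square integrable martingale and $S_n=\sum_{k=1}^n\EE((M_k-M_{k-1})^2|\F_{k-1})$. Assume $|M_n-M_{n-1}|\le B_n$, where $B_n$ is $\F_{n-1}$-measurable. If almost surely
\begin{equation}\label{stout}
S_n\to\infty\quad\text{and}\quad B_n^2=o(\Phi(S_n)),
\end{equation}
then $\limsup M_n/\sqrt{2S_n\log\log S_n}=1$ almost surely.

If \eqref{stout} holds only on an event, the conclusion holds almost surely on that event. Indeed, by Egorov's theorem there are $n_0$ and numbers $\delta_n\to0$ such that $S_n\ge1/\delta_n$ and $B_n^2\le\delta_n\Phi(S_n)$ for all $n\ge n_0$, except on an arbitrarily small part of the event. Both inequalities are $\F_{n-1}$-measurable. From the first $n\ge n_0$ at which one of them fails, replace the increments by independent random signs, and apply the theorem to the new martingale.

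Let $\zeta,\zeta_1,\zeta_2,\dots$ be uniform on $[-1,1]$ and let $X_0$ be uniform on $[-1,2]$, all independent. Put
$$
X_k=X_0+\sum_{j=1}^k2^{-j}\zeta_j,\qquad Z_k=\sum_{j>k}2^{-j}\zeta_j,\qquad X=X_k+Z_k,
$$
and let $\F_k$ be generated by $X_0,\dots,X_k$. Since $|Z_0|\le1$, conditionally on $X\in[0,1]$ the point $X$ is uniform on $[0,1]$ and independent of $(\zeta_j)$.

In this section $\varphi$ is the density of $Z_0$. It is even and supported in $[-1,1]$, and it is smooth because $\widehat\varphi(\xi)=\prod_{j\ge1}\sin(2^{-j}\xi)/(2^{-j}\xi)$ decays rapidly. Define $\Psi$ and $u_k$ from this $\varphi$ as in Section~\ref{S3}. The density of $Z_k$ is $\varphi_k$, so $u_{k-1}(y)=\EE\,u_k(y+2^{-k}\zeta)$. Therefore
$$
M_k=u_k(X_k)
$$
is a martingale. Since $\Psi'$ has integral zero and $|\Psi'(a)|\le C(1+|a|)^{-p}$, we have $|u_k'|\le C2^k\Omega_k^{1/2}$. With \eqref{har} and \eqref{approx} this gives
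\begin{equation}\label{mart}
\begin{aligned}
|M_n-M_{n-1}|&\le B_n:=C\,\Omega_n(X_{n-1})^{1/2}\le C\,\Omega_n(X)^{1/2},\\
|M_n-\Theta_{2^{-n}}(X)|&\le C\,\Omega_n(X)^{1/2}+C\|f\|_2 .
\end{aligned}
\end{equation}
Moreover $S_n=\sum_{k=1}^nq_k(X_{k-1})$, where $q_k(y)=\operatorname{Var}u_k(y+2^{-k}\zeta)$ satisfies $q_k\le C\Omega_k$ and $|q_k'|\le C2^k\Omega_k$.

\begin{lemma}\label{kap}
One has $q_k=Q_k^L$, where $L$ satisfies the hypotheses of Proposition~\ref{aver} with $\lambda=\kappa^2$.
\end{lemma}

\begin{proof}
We have $u_k(y+2^{-k}\zeta)=2^{k\alpha}\int f(y+2^{-k}a)\Psi(\zeta-a)\,da$. The kernel $K(a,b)=\operatorname{Cov}(\Psi(\zeta-a),\Psi(\zeta-b))$ is smooth and symmetric, and it has integral zero in each variable. By the bound on $\Psi'$,
$$
|K(a,b)|\le C(1+|a|)^{-2-\alpha}(1+|b|)^{-2-\alpha}.
$$
Hence
$$
q_k(y)=-\tfrac12\,2^{2k\alpha}\iint K(a,b)\,|f(y+2^{-k}a)-f(y+2^{-k}b)|^2\,da\,db=Q_k^L(y),
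$$
with $L(s,h)=-2K(s+h,s-h)$.

Let $R_j(t)=\int T\varphi_j(a)\,T\varphi_j(a+t)\,da=2^{j(1+2\alpha)}R_0(2^jt)$. Since $\EE\,\Psi(\cdot+\zeta)=T\varphi_{-1}$, we have $\overline L(h)=-2(R_0-R_{-1})(2h)$. So the series in \eqref{symbol} telescopes:
$$
\sum_j(2^jh)^{1+2\alpha}\,\overline L(2^jh)=-2h^{1+2\alpha}\sum_j(R_j-R_{j-1})(2h)=-2h^{1+2\alpha}\lim_{j\to\infty}R_j(2h).
$$
Now $\widehat{R_j}=4s_\alpha^2|\xi|^{2\alpha}\widehat{\varphi_j}^{\,2}$ and $4d_\alpha|\xi|^{2\alpha}=\int_0^\infty(2-2\cos2r\xi)r^{-1-2\alpha}dr$. With $g=\varphi_j*\varphi_j$ we deduce
$$
R_j(t)=\kappa^2\int_0^\infty\frac{2g(t)-g(t+2r)-g(t-2r)}{r^{1+2\alpha}}\,dr .
$$
The function $g$ is a probability density supported in $[-2^{1-j},2^{1-j}]$. Therefore $R_j(2h)\to-\frac12\kappa^2h^{-1-2\alpha}$, and $\lambda=\kappa^2$.
\end{proof}

\begin{proposition}\label{var}
Almost surely on $\{X\in E\}$, one has $S_n/V_{2^{-n}}(X)\to\kappa^2$.
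\end{proposition}

\begin{proof}
Condition on $X=x\in E$. Then $S_n=\sum_{k=1}^nq_k(x-Z_{k-1})$ is a function of the independent variables $\zeta_j$. Its mean is $\sum_{k=1}^nQ_k^{L'}(x)$, where $L'(\cdot,h)=L(\cdot,h)*\varphi_{-1}$. This kernel also satisfies the hypotheses of Proposition~\ref{aver} with $\lambda=\kappa^2$. So for almost every $x\in E$,
$$
\EE S_n=\kappa^2V_{2^{-n}}(x)+o(A_n(x)).
$$
Changing $\zeta_j$ alone changes $S_n$ by at most $c_j=C\sum_{k=1}^{\min(j,n)}2^{k-j}\Omega_k(x)$, and $\sum_jc_j^2\le C\sum_{k=1}^n\Omega_k(x)^2$. Fix $\delta>0$. The bounded differences inequality \cite{Mc} and \eqref{sq} give, for large $n$,
$$
\mathbb P(|S_n-\EE S_n|>\delta A_n)\le2\exp\Big(-2\delta^2A_n^2\Big/\sum_jc_j^2\Big)\le(\log A_n)^{-2}.
$$
Let $n_i$ be the first $n\ge1$ with $A_n\ge(1+\delta)^i$. These probabilities are summable along $(n_i)$. If $n_i\le n<n_{i+1}$, both $S_n-S_{n_i}$ and its mean lie between $0$ and $C(A_n-A_{n_i})\le C\delta A_n$. As $\delta$ is arbitrary, $S_n-\EE S_n=o(A_n)$ almost surely. By Lemma~\ref{vert}, $o(A_n)=o(V_{2^{-n}})$.
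\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(c)]
Almost surely on $\{X\in E\}$, $S_n$ is eventually comparable to $A_n(X)$, by Proposition~\ref{var} and Lemma~\ref{vert}. Hence \eqref{mart} shows that \eqref{stout} holds there, and that $M_n-\Theta_{2^{-n}}(X)=o(\sqrt{S_n})$. Stout's theorem for $\pm M_n$ and Proposition~\ref{var} give the assertion along $\eps=2^{-n}$, at almost every point of $E$. Intermediate values of $\eps$ are covered by \eqref{CS}, because $v_n=o(V_{2^{-n}})$. Lemma~\ref{inE} completes the proof.
\end{proof}

\section{Sharpness}\label{S6}

\subsection{The best constants for H\"older functions}

We prove parts (a), (b) and (c) of Theorem~\ref{T2}. Let $\|f\|_\alpha\le1$; by translation we work on $[0,1]$. By scaling, the mean of $v_{j+1}+\dots+v_{j+l}$ over an interval of length $2^{-j}$ is at most $m_l$. So $m_{j+l}\le m_j+m_l$, and $m_n/(n\log2)\to\mu$. This gives the inequality in (a).

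For the identity in (a), multiply $f$ by a Lipschitz cutoff equal to $1$ on $[-1,2]$ and use the martingale of Section~\ref{S5}. The $\Omega_k$ are now uniformly bounded, so $A_n$ is bounded at each point of $[0,1]\setminus E$. By Proposition~\ref{var}, $(S_n-\kappa^2V_{2^{-n}}(X))/n\to0$ almost surely and boundedly on the event $B=\{X\in[0,1]\}$. The increments of $M_n$ are bounded, so the martingale $M_n^2-S_n$ has $L^2$ norm $O(n)$. Approximating $B$ by events of $\F_j$, we get $\EE[\one_B(M_n^2-S_n)]=o(n)$. Since $M_n-\Theta_{2^{-n}}(X)$ is bounded, the identity follows.

Next we need a strong law. Let $0=N_1<N_2<\dots$ be integers with $N_{i+1}-N_i=O(\sqrt{N_{i+1}})$, and put $j(k)=N_i$ for $N_i<k\le N_{i+1}$. Let $\mathcal E_j$ denote averaging over the dyadic intervals of length $2^{-j}$. We claim that
\begin{equation}\label{slln}
V_{2^{-n}}=\sum_{k=1}^n\mathcal E_{j(k)}v_k+o(n)\quad\text{a.e.}
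\end{equation}
The functions $y_k=v_k-\mathcal E_{j(k)}v_k$ are uniformly bounded, and $|v_l(x)-v_l(y)|\le C(2^l|x-y|)^\alpha$. Hence $|\int_0^1y_ly_k|\le C2^{-\alpha(j(k)-l)}$ for $l\le j(k)$, and so $\int_0^1(\sum_{k=1}^ny_k)^2=O(n^{3/2})$. Chebyshev's inequality and the Borel--Cantelli lemma give \eqref{slln} when $n$ runs over the cubes. This suffices, since the $y_k$ are bounded.

With blocks of a fixed length $l$, \eqref{slln} gives $\limsup V_{2^{-n}}/n\le m_l/l$. Thus $V_\eps\le(\mu+o(1))\log(1/\eps)$ almost everywhere. Part (b) now follows from parts (a) and (c) of Theorem~\ref{T1}.

We shall see below that $\mu>0$. So for (c) it is enough to find $f$ with $\|f\|_\alpha\le1$ and $V_\eps\ge(\mu-o(1))\log(1/\eps)$ almost everywhere. Given $n$, choose $g$ with $\|g\|_\alpha\le1$ and $\int_0^1V_{2^{-n}}(g)\ge m_n-1$. The function $\tilde g(x)=2^{-\alpha}g(2\operatorname{dist}(x,\mathbb Z))$ has period one and $\|\tilde g\|_\alpha\le1$. Also $\int_0^1V_{2^{-n}}(\tilde g)\ge m_n-C$, because we lose only one dyadic scale and, for each $h$, the points within $h$ of $\frac12\mathbb Z$. Convolution with $\rho_n$ changes $\tilde g$ by $O(2^{-n\alpha})$, and hence changes $\sqrt{V_{2^{-n}}}$ by $O(1)$. After subtracting a constant we obtain a function $g_n$ of period one with
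$$
\|g_n\|_\alpha\le1,\quad|g_n|\le1,\quad|g_n'|\le C2^{n(1-\alpha)},\quad\int_0^1V_{2^{-n}}(g_n)\ge\mu n\log2-C\sqrt n .
$$
Let $N_{n+1}=N_n+n+2\lceil\sqrt n\,\rceil$ and
$$
f(x)=\sum_{n\ge n_0}(1-1/n)\,2^{-N_n\alpha}g_n(2^{N_n}x).
$$
Over a distance $h$, the $n$-th term varies by at most
$$
h^\alpha\min\big\{1-1/n,\ 2(2^{N_n}h)^{-\alpha},\ C(2^{N_n+n}h)^{1-\alpha}\big\}.
$$
Given $h$, let $n\ge n_0$ be an index for which $[N_n,N_n+n]$ is nearest to $\log_2(1/h)$. The other terms together vary by at most $C2^{-c\sqrt n}h^\alpha$, which is less than $h^\alpha/n$ if $n_0$ is large. Hence $\|f\|_\alpha\le1$. The same estimate shows that $v_{N_n+l}(f)(x)=v_l(g_n)(2^{N_n}x)+O(1/n)$ for $1\le l\le n$. So the $n$-th block contributes at least $\mu n\log2-C\sqrt n$ to the sum in \eqref{slln}. This proves (c).

\subsection{The size of $\mu$}

We prove part (d). The bound $\mu\le4^\alpha$ is clear. For the lower bound let $b=2^{\lceil1/(\alpha(1-\alpha))\rceil}$ and $f(x)=\sum_{j\ge0}b^{-j\alpha}\sin(2\pi b^jx)$. Since $b^\alpha\ge2$ and $b^{1-\alpha}\ge2$, one has $\|f\|_\alpha\le4+4\pi$. By orthogonality,
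$$
\int_0^1V_\eps\,dx=2\sum_{j\ge0}b^{-2j\alpha}\int_\eps^1\frac{\sin^2(2\pi b^jh)}{h^{1+2\alpha}}\,dh\sim\frac{2(2\pi)^{2\alpha}d_\alpha}{\log b}\log(1/\eps).
$$
Both $d_\alpha$ and $\log b$ are comparable to $1/(\alpha(1-\alpha))$ with absolute constants, so $\mu\ge c_0$.

Now let $\beta=1-\alpha\to0$; in the rest of this subsection $o(1)$ refers to this limit. Let $\tau\in(0,1)$ solve $2((1-\tau)/2)^\alpha-\tau^\alpha=1$. Then
$$
\frac{2^\beta-1}{2^\beta+1}\le\tau^\alpha\le2^\beta-1,
$$
so $\tau\to0$ and $\tau^\beta\to1$. Start with the identity function on $[0,1]$. Repeatedly replace each linear piece by three pieces, over subintervals $J$ of relative lengths $(1-\tau)/2$, $\tau$, $(1-\tau)/2$, with increments of modulus $|J|^\alpha$ and with the direction of the middle one reversed. By the choice of $\tau$, the endpoint values and the range of each piece are preserved. Let $f$ be the limit. For $r<1$, let $f_r$ be the function obtained by stopping at the first intervals of length at most $r$. Extend these functions continuously by constants outside $[0,1]$.

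The pieces of $f_r$ have lengths in $[\tau r,r]$. So $|f-f_r|\le r^\alpha$, and $r^{-\beta}\le|f_r'|\le(\tau r)^{-\beta}$ on $[0,1]$. Taking $r=\tau|x-y|$ gives $\|f\|_\alpha\le\tau^{-2\beta}+2\tau^\alpha=1+o(1)$.

For $h<\tau^2$ put $r=\tau h$ and $R=h/\tau^2$. On $[0,1]$ both $|f_r'|$ and $|f_R'|$ are $(1+o(1))h^{-\beta}$. At most $O(\log(1/\tau))$ subdivisions separate the two functions, so the signs of their derivatives agree outside a set of measure $O(\tau\log(1/\tau))$. Thus $\|f_r'-f_R'\|_1=o(1)h^{-\beta}$, and the symmetric differences of $f$ and $f_R$ at step $h$ differ by $o(1)h^\alpha$ in $L^1[0,1]$. The pieces of $f_R$ have length at least $h/\tau$. Therefore
$$
\int_0^1|f(x+h)-f(x-h)|\,dx\ge(2-o(1))h^\alpha,
$$
uniformly in $h<\tau^2$. By the Cauchy--Schwarz inequality $\mu\ge4-o(1)$, and Theorem~\ref{T2} is proved.

\subsection{Kolmogorov's condition}

For independent variables, Marcinkiewicz and Zygmund \cite{MZ} showed that $o$ cannot be replaced by $O$ in Kolmogorov's condition. The same is true here.

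\begin{proposition}
For every $0<\alpha<1$ there is a continuous function $f$ such that $V_0=\infty$ and $V_\eps-V_{2\eps}=O(V_\eps/\log\log V_\eps)$ everywhere, while
$$
\limsup_{\eps\to0}\frac{\Theta_\eps}{\sqrt{2V_\eps\log\log V_\eps}}>\kappa\quad\text{a.e.}
$$
\end{proposition}

\begin{proof}
Let $g(y)=\sin y-\sin2y$, whose symmetric difference is $2\cos y\sin h-2\cos2y\sin2h$. Let $\theta$ and $v$ be the integrals which define $\Theta_\eps(g)$ and $V_\eps(g)$, taken over $0<h<\infty$. Since $\sin h\sin2h=\sin^2(3h/2)-\sin^2(h/2)$,
$$
\theta=2s_\alpha(\cos y-2^\alpha\cos2y),\qquad v=4d_\alpha(\cos^2y-2\nu\cos y\cos2y+4^\alpha\cos^22y),
$$
where $\nu=(9^\alpha-1)/4^\alpha>0$. As $\cos y$ and $\cos2y$ have no common zero, $\min v>0$. For $y$ uniform on a period,
$$
\EE\theta=0,\quad\EE\theta^2=\kappa^2\EE v,\quad\EE\theta^3=-6\cdot2^\alpha s_\alpha^3,\quad\EE(\theta v)=-2s_\alpha d_\alpha(2\nu+2^\alpha).
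$$
Hence
$$
Z:=\EE\exp(\lambda\theta-\lambda^2\kappa^2v/2)=1+2\nu s_\alpha^3\lambda^3+O(\lambda^4).
$$
Fix $\lambda>0$ with $Z>1$. Let $\theta_*,v_*$ be the means of $\theta,v$ for the probability with density $Z^{-1}\exp(\lambda\theta-\lambda^2\kappa^2v/2)$, and put $\ell=\lambda\theta_*-\lambda^2\kappa^2v_*/2$. The relative entropy of this probability is $\ell-\log Z\ge0$, so $\theta_*>0$. Fix $H$ with $\ell-\log Z<H<\ell$. Then
\begin{equation}\label{H}
0<H<\ell\le\frac{\theta_*^2}{2\kappa^2v_*}.
\end{equation}
Given $\delta>0$, call a finite sample good if its averages of $\theta$ and $v$ are within $\delta$ of $\theta_*$ and $v_*$. By Cram\'er's change of measure and the weak law of large numbers, $n$ independent uniform points form a good sample with probability at least $e^{-nH}$ when $n$ is large.

Divide the positive integers into consecutive groups, the $i$-th of size $n_i=\lceil H^{-1}\log(i+1)\rceil$. Fix $R\ge2$ and put $a_j=R^i$ for $j$ in the $i$-th group. Let
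$$
f(x)=\sum_{j\ge1}a_jb_j^{-\alpha}g(b_jx),\qquad b_j=2\pi2^{j^2},\qquad \eps_j=2^{-j^2-j}.
$$
For $\eps_j\le h\le\eps_{j-1}$, the terms other than the $j$-th contribute $O(a_j2^{-cj}h^\alpha)$ to $D(x,h)$. Also $\log(\eps_{j-1}/\eps_j)=O(j)$, $b_j\eps_j\to0$ and $b_j\eps_{j-1}\to\infty$. So, uniformly in $x$,
$$
\Theta_{\eps_j}-\Theta_{\eps_{j-1}}=a_j(\theta(b_jx)+o(1)),\qquad V_{\eps_j}-V_{\eps_{j-1}}=a_j^2(v(b_jx)+o(1)).
$$
Let $\eps_j\le\eps\le\eps_{j-1}$, with $j$ in the $i$-th group and $i$ large. Then $V_\eps$ is comparable to $R^{2i}n_i$, with constants depending on $R$. Moreover $\log\log V_\eps\sim Hn_i$ and $V_\eps-V_{2\eps}=O(R^{2i})$. This proves the assertions about $V_\eps$.

Let $x$ be uniform on $[0,1]$. Modulo $2\pi$ and up to $o(1)$, the point $b_jx$ is determined by the binary digits of $x$ in the places $j^2+1,\dots,(j+1)^2$. Completing each of these strings with independent random digits, we obtain independent uniform points $Y_j$ with $b_jx=Y_j+o(1)$ modulo $2\pi$. Since $\sum e^{-n_iH}=\infty$, almost surely the $Y_j$ of infinitely many groups form good samples. At the end of such a group,
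$$
\Theta_\eps\ge R^in_i(\theta_*-\delta-C/R-o(1)),\qquad V_\eps\le R^{2i}n_i(v_*+\delta+C/R+o(1)),
$$
where $C/R$ accounts for the earlier groups and $C$ depends only on $\alpha$. Therefore, almost everywhere,
$$
\limsup_{\eps\to0}\frac{\Theta_\eps}{\sqrt{2V_\eps\log\log V_\eps}}\ge\frac{\theta_*-\delta-C/R}{\sqrt{2H(v_*+\delta+C/R)}},
$$
provided the numerator is positive. By \eqref{H}, the right side exceeds $\kappa$ when $\delta$ is small and $R$ is large.
\end{proof}

\end{document}
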